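# Large bonds and long cycles in 3-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bond is a cut with both sides connected. Ding, Dziobiak and Wu proved that every 3-connected graph on $n$ vertices has a bond of size $\Omega(\sqrt{\log n})$, and conjectured the bound $\Omega(n^{\log_3 2})$. We prove their conjecture. More generally, average degree $d$ forces a bond of size $\Omega(d^2(n/d)^{\log_3 2})$, and this is tight for all $n$ and $d$. As a consequence we solve a problem of Shi, Walsh and Yu on cographic matroids. We also show that a 3-connected graph with no $K_{3,t}$ minor has a cycle of length at least $\sqrt{n/(t-1)}$, improving the bound $2^{-t(t-1)}n^{\log_{1729}2}$ of Chen, Yu and Zang. One lemma for the average-degree bound adapts the thick-tree argument for Connected Maximum Cut.

## 1. Introduction

Throughout, $r=\log_3 2=0.6309\ldots$, and 3-connected graphs are simple. A vertex set is *connected* if it induces a connected subgraph. A *bond* of a connected graph $G$ is the set of edges between the parts of a partition of $V(G)$ into two nonempty connected sets. We write $\operatorname{bond}(G)$ for the largest size of a bond and $\operatorname{circ}(G)$ for the largest length of a cycle.

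### Bonds

Chen and Yu [3] proved that 3-connected planar graphs have cycles of length $\Omega(n^r)$, matching a construction of Moon and Moser [11]. Bonds of a plane graph are cycles of its dual, so these graphs also have bonds of size $\Omega(n^r)$.

Without planarity the statement for cycles fails, as $K_{3,n-3}$ shows. Ding, Dziobiak and Wu [6] conjectured that the statement for bonds survives (see also [7, 8]).

**Conjecture.** Every 3-connected graph on $n$ vertices has a bond of size $\Omega(n^{\log_3 2})$.

To our knowledge, the best previous general bound is their $\frac{2}{17}\sqrt{\log n}$. For cubic graphs they obtained $\Omega((\log n)^{1-\varepsilon})$. Flynn [8] verified the conjecture for several special classes, including planar graphs. We prove it in full.

**Theorem 1.** In a 3-connected graph with $n$ vertices and $m$ edges, every edge lies in a bond of size at least
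$$1+(2m-2n+1)^r>n^r.$$

For infinitely many $n$ there are 3-connected graphs with no bond larger than $1.67\,n^r$ (Section 5). By planar duality, Theorem 1 also shows that every edge of a 3-connected planar graph lies in a cycle of length at least $1+(2n-3)^r$. This gives a short proof of the Chen–Yu bound, which we do not use.

We next determine the order of the extremal function at every density.

**Theorem 2.** Every 3-connected graph $G$ with $n$ vertices and average degree at least $d$ satisfies
$$\operatorname{bond}(G)\ge \tfrac1{100}\,d^{2-r}n^r.$$
Conversely, whenever $3\le d\le n-1$, some 3-connected graph with $n$ vertices and minimum degree at least $d$ has no bond larger than $16\,d^{2-r}n^r$.

The *circumference* of a matroid is the largest size of a circuit. Shi, Walsh and Yu [13, Section 4] asked for a constant $D>0$ such that rank-$n$ cographic matroids of circumference less than $k$ have at most $3n-3-Dn/k^{\log_2 3}$ elements. They proved the analogous bound for planar graphs. The matroid must be simple, and $n$ must be large in terms of $k$, since small planar triangulations give $3n-3$ elements. With these necessary conditions, $D=1$ works.

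**Corollary 3.** Let $k\ge4$ and $n\ge k^{\log_2 3}$. A simple rank-$n$ cographic matroid of circumference less than $k$ has at most $3n-3-n/k^{\log_2 3}$ elements.

### Cycles

Seymour and Thomas conjectured that 3-connected graphs with no $K_{3,t}$ minor have cycles of length at least $\alpha(t)n^\gamma$, where $\alpha(t)>0$ and $\gamma>0$ is an absolute constant. Chen, Sheppardson, Yu and Zang [2] obtained an exponent depending on $t$. Chen, Yu and Zang [4] then proved the conjecture with $\alpha(t)=2^{-t(t-1)}$ and $\gamma=\log_{1729}2\approx0.093$. This is the best bound we know of. We improve both parameters.

**Theorem 4.** Let $t\ge2$, and let $G$ be a 3-connected graph with $n$ vertices and no $K_{3,t}$ minor. Then $\ell=\operatorname{circ}(G)$ satisfies
$$n\le 3+(t-1)(\ell-2)(\ell-3).$$
In particular, $\ell\ge\sqrt{n/(t-1)}$.

Thus the circumference tends to infinity whenever $t=o(n)$, and $K_{3,n-3}$ shows that this fails for $t=n-2$. We do not determine the optimal exponent $\gamma$. By Theorem 4 and [11], it lies between $1/2$ and $\log_32$.

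### Method

Hajiaghayi, Kortsarz, MacDavid, Purohit and Sarpatwar [9] study cuts in which *one* side must be connected. Their key idea is to look for a *thick tree*, a tree whose leaves have large degree sum. Leaves can be moved across the cut without disconnecting the tree. To find such a tree, they contract paths of degree-two vertices, peel the graph into few layers of leaves, and count the edges lost. Some layer must then be heavy.

Our arguments, which concern two and three connected sets, resemble this scheme in places.

- Sections 2 and 3 also have a contraction step. The pieces attached at two vertices are here general subgraphs, which we call pockets, and contracting one loses edges. The new point is to keep the largest pocket and charge the loss to it.
- Section 4 feeds a two-sided version of the thick-tree argument into this recursion.
- Section 6 partitions all but three vertices into few layers, each of which is a set of common leaves of three otherwise disjoint trees.

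The rerouting argument in Lemmas 7 and 11 goes back to Tutte [14]. The elementary inequality in Lemma 5 is also used in [3].

**Notation.** $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$, and $e(H)$ is the number of edges of $H$. In a connected graph, any two disjoint nonempty connected sets extend to the two sides of a bond: add the remaining vertices one at a time to an adjacent side.

**Lemma 5.** If $0\le z\le\min(x,y)$, then $x^r+y^r\ge(x+y+z)^r$.

*Proof.* The case $x=y=0$ is trivial, so by symmetry and scaling assume $y\le x=1$. The function $h(y)=(1+y^r)^{1/r}$ has decreasing derivative $(1+y^{-r})^{1/r-1}$, so it is concave. Since $h(0)=1$ and $h(1)=3$, we get $h(y)\ge1+2y\ge 1+y+z$. ∎

## 2. Networks and pockets

A *network* is a connected loopless multigraph $H$ with two distinct *terminals* $s,t$, whose set $I=V(H)\setminus\{s,t\}$ of *inner vertices* satisfies:

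- **(N1)** $H[I]$ has no parallel edges.
- **(N2)** Every component of $H[I]$ is adjacent to both $s$ and $t$.
- **(N3)** Every nonempty $X\subseteq I$ with $N(X)\subseteq I$ has $|N(X)|\ge3$.

By (N2), both $H-s$ and $H-t$ are connected. Let $\beta(H)$ be the largest size of a bond separating $s$ from $t$.

Let $z$ be a terminal and let $v\in I$. A *$z$-pocket* with *tip* $v$ is a connected induced subgraph $H[X\cup\{z,v\}]$, where $X\subseteq I\setminus\{v\}$ and $N(X)\subseteq\{z,v\}$. Its *interior* $X$ may be empty. Hence, if $I\neq\emptyset$, each terminal has a pocket.

**Lemma 6.**

(a) A $z$-pocket $K$ with tip $v$ is a network with terminals $z,v$. Every $v$-pocket of this network is a single edge.

(b) An $s$-pocket and a $t$-pocket share at most two vertices, and all shared vertices are inner.

*Proof.* (a) Let $X$ be the interior of $K$. Subsets of $X$ have the same neighbours in $K$ as in $H$, so (N1) and (N3) are inherited. A component of $H[X]$ is adjacent to $z$ by (N3). It is adjacent to $v$, since otherwise it would be a component of $H[I]$ violating (N2).

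If a $v$-pocket of $K$ has tip $u$ and interior $Y$, then $N_H(Y)\subseteq\{u,v\}\subseteq I$. So $Y=\emptyset$ by (N3), and the pocket is a single edge by (N1).

(b) Let $W$ be the set of shared vertices, and let $u,v$ be the two tips. Neither pocket contains the other's terminal, so $W\subseteq I$. A vertex of $W\setminus\{u,v\}$ lies in both interiors, so all its neighbours lie in $W$. Thus $N(W\setminus\{u,v\})\subseteq\{u,v\}$, and (N3) gives $W\subseteq\{u,v\}$. ∎

The next lemma turns any chosen $s$-pocket into an independent subproblem, at the cost of one $t$-pocket.

**Lemma 7 (splitting).** Let $K$ be an $s$-pocket of a network $H$, with tip $v$ and interior $X$. There is a set $T$, containing $t$ and $v$ and disjoint from $X\cup\{s\}$, with the following properties.

(a) $H[T]$ is the union of a $t$-pocket $Q$ and a possibly trivial path from the tip of $Q$ to $v$. This path meets $Q$ only in its tip.

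Let $H/T$ arise by identifying $T$ to one vertex $t$, deleting loops and keeping parallel edges. It contains $K$, with $v$ renamed $t$. Let $L$ arise from $H/T$ by deleting $X$ and the edges of $K$.

(b) Either $L$ consists of the two isolated vertices $s,t$, or $L$ is a network with terminals $s,t$ and every $s$-pocket of $L$ is an $s$-pocket of $H$.

(c) $\beta(H)\ge\beta(K)+\beta(L)$, where $\beta(L)=0$ if $L$ has no edges.

*Proof.* Choose a $t$–$v$ path $P$ in $H-s$ so that the component of $H-V(P)$ containing $s$ is as large as possible. Let $C$ be the vertex set of this component, and put $T=V(H)\setminus C$.

The path $P$ avoids $X$, because $N(X)\subseteq\{s,v\}$ and $v$ is an end of $P$. Every component of $H[X]$ is adjacent to $s$, so $X\subseteq C$.

(a) Call a vertex of $P$ *marked* if it is an end of $P$ or has a neighbour in $C$. List the marked vertices in order as $t=p_0,p_1,\dots,p_k=v$. No unmarked vertex of $T$ has a neighbour in $C$.

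Suppose that a path $R$ in $H[T]$ with no marked internal vertex joins $p_i$ to $p_j$, where $j\ge i+2$. Then $P[p_0,p_i]\cup R\cup P[p_j,p_k]$ contains a $t$–$v$ path avoiding the connected set $C\cup\{p_{i+1}\}$. This contradicts the choice of $P$.

Consequently, every edge between marked vertices joins consecutive ones. Also, every component $D$ of $H[T]-\{p_0,\dots,p_k\}$ has $N_H(D)\subseteq\{p_{i-1},p_i\}$ for some $i$. By (N3), $t\in N_H(D)$, so $i=1$.

Let $Y$ be the union of these components. Then $N(Y)\subseteq\{t,p_1\}$. The graph $Q=H[Y\cup\{t,p_1\}]$ is connected, since it contains $P[t,p_1]$ and each $D$ is adjacent to $t$. So $Q$ is a $t$-pocket with tip $p_1$. The path $P[p_1,v]$ avoids $Y$, so it equals $p_1p_2\cdots p_k$. By (N1), $H[T]$ has no further edges.

(b) The inner vertex set of $L$ is $I'=C\setminus(X\cup\{s\})$. If $I'=\emptyset$, then $L$ consists of zero or more parallel $st$ edges, and (b) holds.

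Otherwise, let $D$ be a component of $H[I']$. It has no neighbour in $X$. Since $H[C]$ is connected, $D$ is adjacent to $s$. Since $H-s$ is connected, $D$ has a neighbour in $T$. Hence $L$ is connected and satisfies (N2). Property (N1) is inherited. Finally, a subset of $I'$ that is not adjacent to $t$ in $L$ has the same neighbours in $L$ as in $H$. This gives both (N3) and the assertion about $s$-pockets.

(c) The graph $H/T$ is the edge-disjoint union of $K$ and $L$, which share only $s$ and $t$. The union of an $s$–$t$ bond of $K$ and one of $L$ is therefore an $s$–$t$ bond of $H/T$. (If $L$ has no edges, use the bond of $K$ alone.) As $T$ is connected, it is also a bond of $H$. ∎

Both $K$ and $L$ have fewer inner vertices than $H$, since $v$ is inner in neither.

## 3. Proof of the conjecture

For a connected multigraph $F$, let $\rho(F)=e(F)-|V(F)|+1$ be the dimension of its cycle space. For a network $H$ with terminal $z$, let $\rho_z(H)$ be the maximum of $\rho$ over all $z$-pockets, or $0$ if $I=\emptyset$. Put
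$$\lambda(H)=\min\{\rho_s(H),\rho_t(H)\}.$$

By Lemma 6(b) and (N1), an $s$-pocket and a $t$-pocket share at most one edge. Their cycle spaces therefore intersect trivially, which gives
$$2\lambda(H)\le\rho(H).\tag{1}$$

**Proposition 8.** Every network $H$ satisfies $\beta(H)\ge\big(2\rho(H)-2\lambda(H)+1\big)^r$.

*Proof.* We use induction on $|I|$. If $I=\emptyset$, then $\beta(H)=\rho(H)+1$. Lemma 5 gives $(2i+1)^r\le(2i-1)^r+1$ for $i\ge1$. Hence $(2i+1)^r\le i+1$ for all integers $i\ge0$, as required.

Now let $I\ne\emptyset$, and assume by symmetry that $\rho_s(H)\ge\rho_t(H)=\lambda(H)$. Apply Lemma 7 to an $s$-pocket $K$ with $\rho(K)=\rho_s(H)$. By part (a),
$$\rho(H/T)=\rho(H)-\rho(H[T])=\rho(H)-\rho(Q)\ge\rho(H)-\lambda(H).$$
So it suffices to prove $\beta(H)\ge(2\rho(H/T)+1)^r$.

By Lemma 6(a), $\lambda(K)=0$. Induction gives $\beta(K)\ge x^r$, where $x=2\rho(K)+1$. If $L$ has no edges, then $H/T=K$ and we are done.

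Otherwise, put
$$y=2\rho(L)-2\lambda(L)+1,\qquad z=2\lambda(L)+1.$$
Induction gives $\beta(L)\ge y^r$. We have $z\le y$ by (1) applied to $L$. We also have $z\le x$, because Lemma 7(b) gives
$$\lambda(L)\le\rho_s(L)\le\rho_s(H)=\rho(K).$$
Since $\rho(H/T)=\rho(K)+\rho(L)+1$, Lemmas 7(c) and 5 yield
$$\beta(H)\ge x^r+y^r\ge(x+y+z)^r=(2\rho(H/T)+1)^r.\qquad∎$$

**Proof of Theorem 1.** Let $st$ be an edge of the 3-connected graph $G$. Let $H$ be $G$ with this edge deleted, with terminals $s,t$. Conditions (N1)–(N3) follow from simplicity and 3-connectivity.

Every pocket of $H$ is a single edge. Indeed, a nonempty interior would be separated in $G$ from the other terminal by two vertices. Thus $\lambda(H)=0$, while $\rho(H)=m-n$.

Proposition 8 gives an $s$–$t$ bond of $H$ with at least $(2m-2n+1)^r$ edges. Adding $st$ gives a bond of $G$. Finally, $2m\ge3n$, so $2m-2n+1>n$. ∎

## 4. Thick trees and the lower bound in Theorem 2

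Fix an integer $j\ge1$ and put $\theta=j^2/2$. In a network $H$, define the *excess* of $U\subseteq V(H)$ by
$$\varepsilon(U)=e(H[U])-2j\,|U\cap I|.$$
Let $\nu(H)\ge0$ be the maximum excess of a vertex set.

We use Mader's theorem [10] (see [5, Theorem 1.4.3]): a simple graph of average degree at least $4j$ has a $(j+1)$-connected subgraph.

**Lemma 9.** Every network $H$ satisfies $\beta(H)\ge\frac12\min\{\nu(H),\theta\}$.

*Proof.* Let $U$ have excess $\nu(H)$. If $e(H[U\cap I])\le2j|U\cap I|$, then at least $\nu(H)$ edges are incident with terminals. The edges at either terminal form an $s$–$t$ bond, so $\beta(H)\ge\nu(H)/2$.

Otherwise, Mader's theorem gives a $(j+1)$-connected subgraph $J$ of $H[I]$. No single vertex separates $\{s,t\}$ from $V(J)$: a terminal cannot by (N2), and an inner vertex cannot by (N3). By Menger's theorem there are disjoint paths from $s$ and $t$ to $V(J)$, meeting $V(J)$ only in their ends $u$ and $w$.

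Choose a set $\Lambda$ of $j-1$ neighbours of $u$ in $J-w$. The star $S$ with centre $u$ and leaves $\Lambda$ will be our thick tree. It has $j$ vertices, so $J-V(S)$ is connected and every vertex of $S$ has a neighbour in $J-V(S)$.

Put $u$ on one side and $V(J)\setminus V(S)$ on the other. Assign each leaf to a side independently and uniformly at random. Both sides are always connected. At least $(j-1)(j+1)/2$ edges of $J$ have an end in $\Lambda$, and each is cut with probability $1/2$. In addition, an edge from $u$ to $J-V(S)$ is always cut. So some assignment cuts at least $(j^2-1)/4+1\ge\theta/2$ edges.

Add the two paths to the sides containing their ends, and extend to a bond of $H$. ∎

For a terminal $z$, let $\nu_z(H)$ be the maximum excess of a vertex set contained in a $z$-pocket, or $0$ if $I=\emptyset$. Put $\mu(H)=\min\{\nu_s(H),\nu_t(H)\}\ge0$.

For all $U,U'$ we have $\varepsilon(U)+\varepsilon(U')\le\varepsilon(U\cup U')+\varepsilon(U\cap U')$. If $U$ lies in an $s$-pocket and $U'$ in a $t$-pocket, then $\varepsilon(U\cap U')\le0$ by Lemma 6(b) and (N1). Hence
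$$2\mu(H)\le\nu(H).\tag{2}$$

For $x\ge0$, define
$$f(x)=\tfrac14\min\{x,\ \theta^{1-r}x^r\}.$$
This function is increasing, has slope at most $1/4$, and equals $\frac14\theta^{1-r}x^r$ for $x\ge\theta$.

**Proposition 10.** Every network $H$ satisfies $\beta(H)\ge f(\nu(H)-\mu(H))$.

*Proof.* We use induction on $|I|$. If $I=\emptyset$, then $\beta(H)=\nu(H)$ and the claim holds.

Otherwise assume $\nu_s(H)\ge\nu_t(H)=\mu(H)$. Apply Lemma 7 to an $s$-pocket $K$ that contains a set of excess $\nu_s(H)$. Making the tip of $K$ a terminal cannot decrease any excess, so $\nu(K)\ge\nu_s(H)$. If $L$ has no edges, set $\nu(L)=0$.

Let $U$ have excess $\nu(H)$. The edges of $H$ are partitioned among $H[T]$, $K$ and $L$. Its inner vertices are partitioned among $T\setminus\{t\}$ and the inner vertex sets of $K$ and $L$. Therefore
$$\varepsilon(U)\le\varepsilon(U\cap T)+\nu(K)+\nu(L).$$
Remove from $U\cap T$ its vertices outside $Q$, one at a time, in order along the path of Lemma 7(a) starting from $v$. Each removal loses at most one edge and exactly one inner vertex, so the excess does not decrease. Thus $\varepsilon(U\cap T)\le\nu_t(H)$, and
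$$\nu(K)+\nu(L)\ge\nu(H)-\mu(H).\tag{3}$$

Put $x=\nu(K)$. Lemma 6(a) gives $\mu(K)=0$, so $\beta(K)\ge f(x)$ by induction. If $L$ has no edges, (3) and Lemma 7(c) finish the proof.

Otherwise put $y=\nu(L)-\mu(L)$ and $z=\mu(L)$. Induction gives $\beta(L)\ge f(y)$. By (2), $z\le y$. By Lemma 7(b), $z\le\nu_s(L)\le\nu_s(H)\le x$. In view of (3) and Lemma 7(c), it remains to show that
$$\beta(K)+\beta(L)\ge f(x+y+z).$$

If $x,y\ge\theta$, this follows from Lemma 5. Otherwise let $w=\min(x,y)<\theta$. The corresponding network, $K$ or $L$, has $\nu\ge w$, so it has $\beta\ge w/2$ by Lemma 9. Hence
$$\beta(K)+\beta(L)\ge f(\max(x,y))+\frac w2\ge f(\max(x,y)+2w)\ge f(x+y+z).\qquad∎$$

**Proof of the lower bound in Theorem 2.** If $d<8$, then $d^{2-r}<64$, and Theorem 1 suffices.

Let $d\ge8$ and take $j=\lfloor d/8\rfloor\ge d/16$. Regard $G$ as a network with any two terminals. All pockets are single edges, so $\mu(G)=0$. Moreover,
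$$\nu(G)\ge \frac{dn}2-2jn\ge \frac{dn}4\ge\theta\ge \frac{d^2}{512}.$$
Proposition 10 gives
$$\operatorname{bond}(G)\ge\frac14\Big(\frac{d^2}{512}\Big)^{1-r}\Big(\frac{dn}4\Big)^r=2^{7r-11}d^{2-r}n^r>\frac{d^{2-r}n^r}{100}.\qquad∎$$

## 5. The extremal examples

Let $G_0=K_4$, and obtain $G_{h+1}$ from $G_h$ by replacing every vertex with a triangle. Then $G_h$ is a 3-connected cubic planar graph with $4\cdot3^h$ vertices.

The duals are the triangulations of the Moon–Moser construction: $G_{h+1}^*$ arises from $G_h^*$ by inserting a vertex of degree three in each face. The new vertices are pairwise nonadjacent, and each has a clique as its neighbourhood. So at least half the vertices of any cycle of $G_{h+1}^*$ are old, and the old ones either number two or form a cycle of $G_h^*$. By induction,
$$\operatorname{bond}(G_h)=\operatorname{circ}(G_h^*)\le4\cdot2^h<1.67\,|V(G_h)|^r.$$

**Proof of the upper bound in Theorem 2.** If $n<8d$, take $K_n$. Its bonds have size at most $n^2/4\le16\,d^{2-r}n^r$.

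Otherwise choose the largest $h$ with $N=4\cdot3^h\le n/(2d)$. Then $2d\le n/N<6d$. Replace the vertices of $G_h$ by cliques of size $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$, using $n$ vertices in total. Attach the three edges at each old vertex to three distinct vertices of its clique, called *ports*.

Each clique has between $d+1$ and $q=7d$ vertices. The ports induce $G_{h+1}$, and every other vertex is adjacent to three ports. So the resulting graph is 3-connected and has minimum degree at least $d$.

Consider a bond. If one side contains no port, then that side lies in one clique, and the bond has at most $q^2/4$ edges.

Suppose that both sides contain ports. The neighbourhood of a non-port is a clique, so deleting the non-ports leaves both sides connected. This gives a bond of $G_{h+1}$, of size at most $8\cdot2^h$. By connectivity, a clique that meets both sides has ports on both sides. It contributes two edges to the bond of $G_{h+1}$ and at most $q^2/4$ edges to the original bond. Edges between cliques contribute equally to both bonds.

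In either case, the bond has size at most
$$q^2\,2^h\le49d^2\Big(\frac n{8d}\Big)^r\le16\,d^{2-r}n^r.\qquad∎$$

## 6. Layers of common leaves: proof of Theorem 4

We need the nonseparating ear decompositions of Mondshein and of Cheriyan and Maheshwari [1]. We include a proof of the form we use.

Fix a vertex $c$ of the 3-connected graph $G$. Given $W\subseteq V(G)\setminus\{c\}$, an *ear* is a path with distinct ends in $W$ whose interior is nonempty and disjoint from $W\cup\{c\}$.

**Lemma 11.** Suppose that $|W|\ge2$ and that $G-W$ is connected and has at least two vertices. Then there is an ear with interior $Y$ such that $G-W-Y$ is connected and every vertex of $Y$ has a neighbour in $G-W-Y$.

*Proof.* Ears exist because $G-c$ is 2-connected. Choose an ear $P$, with interior $Y$, so that the component of $G-W-Y$ containing $c$ is as large as possible. Let $C$ be its vertex set. Let $M=\{p_1,\dots,p_k\}$ be the vertices of $Y$ with a neighbour in $C$, in order along $P$. Since $G-W$ is connected, $k\ge1$. By the choice of $P$, no ear avoids both $C$ and some vertex of $M$.

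Suppose that $G-(W\cup C\cup M)$ has a component $D$. Then $N(D)\subseteq W\cup M$ and $|N(D)|\ge3$. There are three cases.

1. $D$ has two neighbours in $W$. Join them through $D$.
2. $D$ has neighbours $p_i,p_j$ with $j\ge i+2$. Replace $P[p_i,p_j]$ by a path through $D$.
3. $N(D)=\{w,p_i,p_{i+1}\}$ with $w\in W$. After reversing $P$ and renumbering if necessary, $w$ is not the first vertex of $P$. Follow $P$ up to $p_i$, then go through $D$ to $w$.

In each case we obtain a walk between distinct vertices of $W$, whose interior is nonempty and lies outside $W$, and which avoids $C$ and some vertex of $M$. This walk contains an ear, a contradiction. Hence $V(G)=W\cup C\cup M$ and $Y=M$. ∎

**Proof of Theorem 4.** Let $a,b$ be two neighbours of $c$. Start with $W=\{a,b\}$ and apply Lemma 11 repeatedly, adding the interior of each ear to $W$. We obtain paths $P_1,\dots,P_q$ whose interiors $Y_1,\dots,Y_q$ partition $V'=V(G)\setminus\{a,b,c\}$, such that:

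- the ends of $P_i$ lie in $\{a,b\}\cup Y_1\cup\dots\cup Y_{i-1}$;
- each vertex of $Y_i$ has a neighbour in $Y_{i+1}\cup\dots\cup Y_q\cup\{c\}$.

We give each vertex of $V'$ two labels.

*The first label.* Build a linear order, starting from $a<b$. For $i=1,\dots,q$, orient $P_i$ from its earlier end to its later end, and insert $Y_i$ in path order immediately after the earlier end. The oriented ears form an acyclic digraph whose only source is $a$ and whose only sink is $b$.

Let $x(v)$ be the maximum length of a directed path from $a$ to $v$. Then $x$ increases strictly along arcs. For $v\in V'$, such a path extends to $b$ and closes to a cycle through $c$. Hence $1\le x(v)\le\ell-3$.

*The second label.* Call $i_1<\dots<i_p$ a *chain* if each two consecutive sets among $Y_{i_1},\dots,Y_{i_p}$ are joined by an edge of $G$. For $v\in Y_i$, let $y(v)$ be the maximum number of terms in a chain ending at $i$. Then $y$ increases strictly along every edge from $Y_i$ to $Y_j$ with $i<j$.

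In a longest chain, the first set has no neighbour in an earlier $Y_i$, so it is adjacent to $a$. The last set has no neighbour in a later $Y_i$, so it is adjacent to $c$. The sets are disjoint and connected, so some $a$–$c$ path visits all of them. Closing it with the edge $ca$ shows that $1\le y(v)\le\ell-2$ for all $v\in V'$.

*The layers.* Fix $\xi,\eta$ and define the disjoint sets
$$\begin{aligned}
Z&=\{v\in V': y(v)=\eta,\ x(v)=\xi\},\\
A&=\{a\}\cup\{v\in V': y(v)\le\eta,\ x(v)<\xi\},\\
B&=\{b\}\cup\{v\in V': y(v)\le\eta,\ x(v)>\xi\},\\
C&=\{c\}\cup\{v\in V': y(v)>\eta\}.
\end{aligned}$$

Each $v\in Y_i$ has three neighbours as follows.

- Its predecessor on $P_i$ is $a$, or lies in $V'$ and has smaller $x$ and no larger $y$.
- Its successor on $P_i$ is $b$, or lies in $V'$ and has larger $x$ and no larger $y$.
- Some neighbour is $c$, or lies in $V'$ and has larger $y$.

Following these neighbours shows that $A$, $B$ and $C$ are connected, and that every vertex of $Z$ has a neighbour in each of them. So $Z$ is a set of common leaves of three otherwise disjoint trees. Contracting $A$, $B$ and $C$ gives a $K_{3,|Z|}$ minor, and therefore $|Z|\le t-1$.

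At most $(\ell-2)(\ell-3)$ layers $Z$ cover $V'$. Hence
$$n\le3+(t-1)(\ell-2)(\ell-3)\le(t-1)\ell^2.\qquad∎$$

## 7. Cographic matroids: proof of Corollary 3

We use two standard facts [12, Chapter 8].

- A connected matroid that is not 3-connected is a 2-sum of two matroids isomorphic to proper minors of it.
- A 3-connected cographic matroid with at least four elements is the bond matroid of a simple 3-connected graph $G$. Its circuits are the bonds of $G$, and its rank is $e(G)-|V(G)|+1$.

Put $\kappa=k^{1/r}\ge9$. For a matroid $M$ of rank $n$, let $g(M)=3n-2-|E(M)|$. We claim that every nonempty simple cographic matroid with no circuit of size at least $k$ satisfies
$$g(M)\ge\frac{2(n-1)}{\kappa-1}.\tag{4}$$
We use induction on $|E(M)|$. Minors of $M$ are again cographic and have no circuit of size at least $k$.

*Direct sums.* If $M=M_1\oplus M_2$ with both parts nonempty, then $g(M)=g(M_1)+g(M_2)+2$. Since $2\ge2/(\kappa-1)$, (4) follows by induction.

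*2-sums.* Suppose that $M$ is connected but not 3-connected. Write it as a 2-sum of $M_1$ and $M_2$, of ranks $n_1$ and $n_2$. Then $n-1=(n_1-1)+(n_2-1)$.

Since $M$ is simple, each $M_i$ has at most one parallel pair, and such a pair contains the basepoint. At most one of $M_1,M_2$ has such a pair, as otherwise $M$ would have one. The simplifications $N_1,N_2$ therefore satisfy
$$|E(M)|\le|E(N_1)|+|E(N_2)|-1.$$
Hence $g(M)\ge g(N_1)+g(N_2)$, and (4) follows by induction.

*The 3-connected case.* If $|E(M)|\le3$, then $M$ is $U_{1,1}$ or $U_{2,3}$, and (4) holds directly. Otherwise $M$ is the bond matroid of a 3-connected graph. That graph has minimum degree at least three, which gives $|E(M)|\le3n-3$, so $g(M)\ge1$. Theorem 1 gives $(2n-1)^r<k$, so $2(n-1)<\kappa-1$. This proves (4).

Finally, if $n\ge\kappa$, then $(n-1)/(\kappa-1)\ge n/\kappa\ge1$. So (4) gives $g(M)\ge1+n/\kappa$, that is,
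$$|E(M)|\le3n-3-\frac{n}{k^{\log_23}}.\qquad∎$$
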